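\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\ch}{ch}
\newcommand{\defemph}[1]{\textbf{#1}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On isovariant maps that lower dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Wasserman's conjecture that the isovariant Borsuk--Ulam theorem holds for every compact Lie group. We construct isovariant maps between representations of $SO(3)$ without trivial summands for which the source has larger dimension than the target. The construction uses transfers along embedded orbits to assemble maps that are given only on the proper subgroups. We then apply it to finite groups, where it shows that the isovariant Borsuk--Ulam theorem holds if and only if an explicit finite linear program has a solution.
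\end{abstract}

\maketitle

\section{Trading weights}
An equivariant map is \emph{isovariant} if every point has the same stabilizer as its image. Here is an example for the circle group $\T$. Let $L_k$ be the complex line of weight $k$, and let $\ell_1,\dots,\ell_4$ be the linear forms $z_1$, $z_2$, $z_3$, $z_1+z_2+z_3$ on $\C^3$. At least two of these are non-zero at any non-zero vector. If $p_1,\dots,p_4$ are pairwise coprime positive integers, it follows that
\begin{equation}\label{eq:power}
L_1^{3}\to L_{p_1}\oplus\dots\oplus L_{p_4},\qquad z\mapsto\big(\ell_1(z)^{p_1},\dots,\ell_4(z)^{p_4}\big)
\end{equation}
is isovariant. Three copies of the weight one can therefore be traded for four larger weights. The trade raises the dimension, as the following form of the Borsuk--Ulam theorem predicts.

\begin{theorem}[Wasserman {\cite{Wasserman}}]\label{thm:Wasserman}
Let $G$ be a solvable compact Lie group. If there is an isovariant map $V\to W$ between representations of $G$, then
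\begin{equation}\label{eq:BU}
\dim V-\dim V^G\leq \dim W-\dim W^G.
\end{equation}
\end{theorem}

A compact Lie group for which this implication holds is called a \emph{Borsuk--Ulam group}. In the same 1991 paper, Wasserman conjectured that every compact Lie group is one.

For $SO(3)$, weights are priced differently. Let $\cH_k$ be the irreducible real representation of dimension $2k+1$. Replacing $\cH_{k-1}$ by $\cH_k$ adds the weight $k$ and costs two dimensions, while each copy of $\cH_1$ costs three. The trade \eqref{eq:power} thus removes nine dimensions and adds eight. Our main result is that it can be made $SO(3)$-equivariantly, any number of times at once, for a fixed surcharge.

\begin{theorem}\label{thm:Main}
Let $G=SO(3)$, and let
\[
V=\cH_1^{3}\oplus\cH_{10}\oplus\cH_{18}\oplus\cH_{28}\oplus\cH_{30},\qquad
W=\cH_{11}\oplus\cH_{19}\oplus\cH_{29}\oplus\cH_{31},
\]
so that $\dim V=185$ and $\dim W=184$. There is a representation $E$ with $E^G=0$ such that, for every $m\geq 1$, there is an isovariant map
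\[
V^m\to W^m\oplus E.
\]
For $m>\dim E$ this violates \eqref{eq:BU}, so Wasserman's conjecture is false.
\end{theorem}

Earlier results on the conjecture went in the positive direction. Wasserman showed that Borsuk--Ulam groups are closed under extensions and quotients, and he found non-solvable finite examples. Nagasaki and Ushitaki \cite{NagUsh} and Sumi \cite{Sumi} added more finite groups, among them the groups $PSL_2(\mathbb F_q)$. Nagasaki proved a weak form of \eqref{eq:BU} for all compact Lie groups \cite{NagWeak}, estimated the constant that appears in it for connected groups \cite{NagEst}, and used maps like \eqref{eq:power} to study the converse of Theorem~\ref{thm:Wasserman} for abelian groups \cite{NagConv}. To our knowledge, the conjecture had not been decided for any non-abelian connected group.

Our setting is related to Hill's analysis of the equivariant little disks operads of a finite group \cite[Section 2]{Hill}. He studies a representation through its spaces of equivariantly embedded orbits. These spaces are complements of linear subspaces, and each of their points determines a norm or transfer operation. An isovariant map is a map that preserves embedded orbits, and we use both features of these spaces. The transfers let us map arbitrarily large representation spheres into a single sphere without fixed points, which reduces the construction of an isovariant map to the proper subgroups. The connectivity of an embedding space then handles the one difficult subgroup, $O(2)$.

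Two further ingredients have a history. Equivariant self-maps of spheres of degree zero go back to Conner--Floyd \cite{ConnerFloyd} and Conner--Montgomery \cite{ConnerMont}, and they are closely related to Oliver's actions on disks \cite{Oliver}. They were used to defeat equivariant Borsuk--Ulam theorems by Bartsch \cite{Bartsch} and by Avvakumov--Karasev--Skopenkov \cite{AKS}. Theorem~\ref{thm:Compression} is a version of that argument. The staggered cuts in Proposition~\ref{prop:Families} follow the covering trick of Kolmogorov and Ostrand \cite{Ostrand}.

The same method applies to finite groups, where it removes the topology from the problem. Write $\pi_H$ for the permutation character of $G/H$.

\begin{theorem}\label{thm:Finite}
A finite group $G$ is a Borsuk--Ulam group if and only if $\pi_e-\pi_G$ is a non-negative rational combination of the characters $\pi_K-\pi_H$, where $H$ ranges over the subgroups of $G$ and $K$ over the normal subgroups of prime index in $H$.
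\end{theorem}

Conditions of this kind underlie the positive results above. What is new is that this one is also necessary. We do not decide whether every finite group satisfies it.

Section~\ref{sec:Assembly} proves the reduction to proper subgroups. Sections~\ref{sec:SO3} and~\ref{sec:Finite} deduce Theorems~\ref{thm:Main} and~\ref{thm:Finite}. The construction for $O(2)$ is independent of the rest and is given in an appendix.

\subsection*{Notation and conventions}
Throughout, $G$ is a compact Lie group, subgroups are closed, and maps are continuous. The trivial group is $e$, and $G_x$ is the stabilizer of a point $x$. Representations are real, orthogonal and finite dimensional. We write $S(V)$ for the unit sphere of $V$, $V^m$ for the sum of $m$ copies of $V$, $V^H$ for the $H$-fixed subspace, and $\ch_V$ for the character. The letter $\chi$ always denotes an Euler characteristic.

The group $O(2)$ is generated by $\T$ and a reflection $\tau$. It acts on $L_k=\C$ by $u\cdot y=u^ky$ for $u\in\T$ and by $\tau\cdot y=\bar y$. Its one dimensional sign representation is $\sigma$.

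\section{Assembling isovariant maps}\label{sec:Assembly}
\subsection{The general case}
\subsubsection{Embedded orbits}
Evaluation at the identity coset identifies the space of equivariant embeddings of $G/H$ in a representation $V$ with
\[
\Emb^G(G/H,V)=\{v\in V\mid G_v=H\}=V^H-\bigcup_{H\subsetneq K}V^K.
\]
An equivariant map $V\to W$ is isovariant exactly when it carries $\Emb^G(G/H,V)$ into $\Emb^G(G/H,W)$ for all $H$. Equivariance already gives $G_v\subset G_{f(v)}$, so only the reverse inclusion ever needs checking.

We will use the following facts without comment. Products of isovariant maps are isovariant, and an isovariant map remains so on restriction to a subgroup. The projection $V\to V/V^G$ is isovariant. An isovariant map $f\colon S(V)\to W$ extends to one on $V$ by the rule $tv\mapsto tf(v)$ for $t\geq 0$.

\subsubsection{Transfers}
An embedded orbit gives a transfer by collapsing onto a tubular neighborhood. Subtracting this transfer from the identity changes the degrees of a map of spheres in a controlled way. We need the construction for families of orbits, so we state it for submanifolds.

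\begin{lemma}\label{lem:Transfer}
Let $U$ be a representation and $M\subset S(U)$ a closed invariant smooth submanifold. There is an equivariant map $\phi_M\colon S(U)\to S(U)$ such that
\[
\deg\big(\phi_M^H\colon S(U^H)\to S(U^H)\big)=1-\chi(M^H)
\]
for every $H$ with $\dim U^H\geq 2$.
\end{lemma}
\begin{proof}
Choose $0<\varepsilon<\pi$ so that the exponential map of the round sphere embeds the closed normal $\varepsilon$-disk bundle of $M$. Let $\phi_M$ be the identity outside this tube. For $y\in M$ and a normal vector $w$ at $y$ with $|w|\leq\varepsilon$, put
\[
\phi_M\big(\exp_y(w)\big)=-\exp_y\big((1-\pi/\varepsilon)w\big).
\]
Moving a distance $\pi$ along a great circle is the antipodal map, so this is the identity when $|w|=\varepsilon$. Hence $\phi_M$ is continuous, and it is equivariant by construction. The map $\phi_M^H$ is the same construction applied to $M^H\subset S(U^H)$.

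Let $d=\dim S(U^H)\geq 1$. The Lefschetz number of $-\phi_M^H$ is
\[
1+(-1)^d(-1)^{d+1}\deg\phi_M^H=1-\deg\phi_M^H.
\]
Inside the tube, $-\phi_M^H$ moves $\exp_y(w)$ a distance $\pi|w|/\varepsilon\leq\pi$ along a great circle. Outside, it is the antipodal map. Its fixed set is therefore $M^H$. Near $M^H$ it multiplies normal vectors by a negative scalar. Deforming this scalar to zero creates no new fixed points and ends at the projection onto $M^H$, whose fixed point index is $\chi(M^H)$. The Lefschetz--Hopf theorem gives the formula.
\end{proof}

\begin{definition}
Let $\cK$ be a finite set of proper subgroups of $G$. A subgroup $H$ is \defemph{$\cK$-unimodular} if the integers $\chi\big((G/K)^H\big)$, for $K\in\cK$, generate the unit ideal. A representation $V$ is \defemph{$\cK$-unimodular} if every subgroup $H$ with $V^H\neq 0$ is $\cK$-unimodular.
\end{definition}

The group $G$ itself is never $\cK$-unimodular, so a $\cK$-unimodular representation $V$ has $V^G=0$. Each $V^m$ is then $\cK$-unimodular as well.

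\begin{theorem}\label{thm:Compression}
For each $\cK$ there is a representation $U$ with $U^G=0$ such that every $\cK$-unimodular representation $V$ admits an equivariant map $S(V)\to S(U)$.
\end{theorem}
\begin{proof}
For each $K\in\cK$, choose a representation $U_K$ containing a vector $u_K$ with stabilizer $K$ \cite[Theorem 0.5.2]{Bredon}. Since $K$ is proper, we may discard the trivial summand and assume that $U_K^G=0$ and $|u_K|=1$. Put
\[
U=\bigoplus_{K\in\cK}U_K\otimes\R^5.
\]

Let $H$ be $\cK$-unimodular, and choose integers $n_K$ with $\sum_K n_K\,\chi\big((G/K)^H\big)=1$. Let $N_K$ be a closed surface, possibly disconnected or non-orientable, with $\chi(N_K)=n_K$. Embed $N_K$ in an open hemisphere of $S(\R^5)$. The formula $(gK,a)\mapsto gu_K\otimes a$ embeds
\[
M=\coprod_{K\in\cK}G/K\times N_K
\]
equivariantly in $S(U)$, and $\chi(M^H)=1$. Some $(G/K)^H$ is non-empty, so $\dim U^H\geq 5$. By Lemma~\ref{lem:Transfer}, the map $\phi_M^H$ has degree zero and is therefore null-homotopic.

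The sphere $S(V)$ is a finite $G$-CW complex \cite{Illman}. Its cells have the form $G/H\times D^k$ with $H$ a $\cK$-unimodular subgroup, and we add them one at a time. A cell with $k=0$ can be mapped to $S(U)$ because $U^H\neq 0$. For $k>0$, a map $\psi$ defined on the preceding cells extends if the resulting map $S^{k-1}\to S(U^H)$ is null-homotopic. This holds after we replace $\psi$ by $\phi_M\circ\psi$, with $M$ chosen for $H$ as above.
\end{proof}

\subsubsection{Families of isovariant maps}
Suppose that isovariant maps $V\to W$ are given locally over a parameter space. Gluing them directly would multiply the size of the target. With many copies of $V$, we can instead change from one local map to the next at a different place for each copy. Only a bounded number of copies are then changing at any one point.

\begin{proposition}\label{prop:Families}
Let $X$ be a closed smooth $G$-manifold, and let $V$ and $W$ be representations. Suppose that for each $x\in X$ there is a $G_x$-isovariant map $V\to W$. Then there is an integer $n$ such that, for every $m\geq 1$, there is an equivariant map
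\[
\Phi\colon X\times V^m\to W^m\oplus V^n
\]
for which $\Phi(x,-)$ is $G_x$-isovariant for all $x\in X$.
\end{proposition}
\begin{proof}
By the slice theorem, $X$ is covered by invariant open sets $O_1,\dots,O_n$ with equivariant maps $r_\alpha\colon O_\alpha\to G/H_\alpha$, where each $H_\alpha$ is the stabilizer of a point of $X$. Choose $H_\alpha$-isovariant maps $f_\alpha\colon V\to W$, and define
\[
F_\alpha\colon O_\alpha\times V\to W,\qquad F_\alpha(x,v)=g f_\alpha(g^{-1}v)\quad\text{when } r_\alpha(x)=gH_\alpha.
\]
This map is well defined and equivariant, and it is bounded when $v$ is bounded. Since $G_x\subset gH_\alpha g^{-1}$, the map $F_\alpha(x,-)$ is $G_x$-isovariant.

Choose an invariant partition of unity $\rho_1,\dots,\rho_n$ subordinate to the cover, and put $s_\alpha=\rho_1+\dots+\rho_\alpha$, with $s_0=0$. For $1\leq j\leq m$, let $t_j=j/(m+1)$ and
\[
\delta_j(x)=\min_{0\leq\alpha\leq n}|s_\alpha(x)-t_j|,\qquad
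\lambda_j(x)=\max\Big(0,\ \frac{1}{2m+2}-\delta_j(x)\Big).
\]
Each $s_\alpha(x)$ is at distance less than $1/(2m+2)$ from at most one $t_j$, and $s_0$ is that close to none. So for each $x$, at most $n$ of the numbers $\lambda_j(x)$ are non-zero.

If $\delta_j(x)>0$, there is a unique $\alpha$ with $s_{\alpha-1}(x)<t_j<s_\alpha(x)$. This index is locally constant in $x$, and $x\in O_\alpha$. For $v=(v_1,\dots,v_m)$, define
\[
A_j(x,v)=\delta_j(x)F_\alpha(x,v_j)
\]
in this case, and $A_j(x,v)=0$ if $\delta_j(x)=0$. The bound on $F_\alpha$ makes $A_j$ continuous. For $1\leq k\leq n$, define
\[
B_k(x,v)=\sum_{j=1}^m j^k\lambda_j(x)v_j.
\]
The map $\Phi=(A_1,\dots,A_m,B_1,\dots,B_n)$ is equivariant.

Suppose that $g\in G_x$ fixes $\Phi(x,v)$. Then
\[
\sum_{j=1}^m j^k\lambda_j(x)(gv_j-v_j)=0\qquad(1\leq k\leq n).
\]
Any $n$ or fewer columns of the Vandermonde matrix $(j^k)$ are linearly independent, so $gv_j=v_j$ whenever $\lambda_j(x)\neq0$. For the remaining $j$ we have $\delta_j(x)>0$. Then $g$ fixes $F_\alpha(x,v_j)$, and so it fixes $v_j$. Thus $gv=v$.
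\end{proof}

\subsubsection{Reduction to proper subgroups}
We combine the last two results by recording the parameter as a coordinate of the target.

\begin{theorem}\label{thm:Assembly}
Let $V$ be $\cK$-unimodular for some $\cK$, and let $W$ be a representation. Suppose that there is an $H$-isovariant map $V\to W$ for every proper subgroup $H$. Then there is a representation $E$ with $E^G=0$ such that, for every $m\geq1$, there is a $G$-isovariant map
\[
V^m\to W^m\oplus E.
\]
\end{theorem}
\begin{proof}
Let $U$ be given by Theorem~\ref{thm:Compression}. All stabilizers in $X=S(U)$ are proper, so Proposition~\ref{prop:Families} applies and provides an integer $n$. Put $E=V^n\oplus U$.

Given $m$, choose an equivariant map $\psi\colon S(V^m)\to S(U)$ and a map $\Phi$ as in Proposition~\ref{prop:Families}. Define
\[
F\colon S(V^m)\to (W^m\oplus V^n)\oplus U,\qquad F(v)=\big(\Phi(\psi(v),v),\ \psi(v)\big).
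\]
This is equivariant. If $g$ fixes $F(v)$, then the last coordinate shows that $g\in G_{\psi(v)}$. Since $\Phi(\psi(v),-)$ is isovariant for this group, $g$ fixes $v$. So $F$ is isovariant, and it extends radially to $V^m$.
\end{proof}

\subsection{The case of \texorpdfstring{$SO(3)$}{SO(3)}}
Up to conjugacy, a proper subgroup of $G=SO(3)$ is either contained in $O(2)$ or is one of the polyhedral groups $A_4$, $S_4$, $A_5$. Let $\cK=\{O(2),S_4,A_5\}$.

\begin{proposition}\label{prop:SO3Unimodular}
Every proper subgroup of $SO(3)$ is $\cK$-unimodular. Hence so is every representation without trivial summands.
\end{proposition}
\begin{proof}
The orbit $G/O(2)$ is the space $\R P^2$ of lines in $\R^3$. The orbit $G/S_4$ is the space of unordered triples of mutually perpendicular lines, which we call frames.

Let $H\subset O(2)$. If $H$ contains a rotation of order greater than two, it fixes exactly one line. If $H$ has order two, its fixed set in $\R P^2$ is a point together with a circle. In these cases, and for $H=e$, we have $\chi\big((\R P^2)^H\big)=1$.

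The only other subgroups of $O(2)$ are the Klein four-groups. Such a group $D$ fixes exactly three lines, namely its axes. It fixes exactly four frames. Indeed, a $2$-group preserving a frame fixes one of its three lines, which is then an axis. The other two lines are either the remaining axes or their two bisectors. So the fixed frames are the frame of axes and one further frame for each axis. Since $3$ and $4$ are coprime, $D$ is $\cK$-unimodular.

The group $A_4$ contains such a $D$ and permutes its axes cyclically, so it fixes exactly one frame. Finally, $S_4$ and $A_5$ are finite and self-normalizing, so each has exactly one fixed point on its own orbit.
\end{proof}

\section{Lowering dimension for \texorpdfstring{$SO(3)$}{SO(3)}}\label{sec:SO3}
\subsection{The maximal subgroups}
In this section we take
\[
(p_1,p_2,p_3,p_4)=(11,19,29,31).
\]
These numbers are odd and pairwise coprime, and each is congruent to $\pm1$ modulo each of $3$, $4$ and $5$. The representations in Theorem~\ref{thm:Main} are
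\[
V=\cH_1^3\oplus\bigoplus_{i=1}^4\cH_{p_i-1}\qquad\text{and}\qquad W=\bigoplus_{i=1}^4\cH_{p_i}.
\]
Recall that the character of $\cH_k$ at a rotation through $\theta$ is $1+2\sum_{j=1}^k\cos j\theta$.

\begin{proposition}\label{prop:Polyhedral}
For $H=S_4$ and for $H=A_5$, there is a linear $H$-isovariant map $V\to W$.
\end{proposition}
\begin{proof}
An element of $H$ has order at most five, so its angle $\theta$ satisfies $\cos p_i\theta=\cos\theta$ for all $i$. On $H$ we therefore have
\[
\ch_W-\ch_V=\sum_{i=1}^4 2\cos p_i\theta-3(1+2\cos\theta)=\ch_{\cH_1}-4.
\]
Thus $W\oplus\R^4\cong V\oplus\cH_1$ as representations of $H$. It follows that $V/V^H$ embeds in $W$, and we compose this embedding with the projection from $V$.
\end{proof}

\begin{proposition}\label{prop:Dihedral}
There is an $O(2)$-isovariant map $V\to W$.
\end{proposition}
\begin{proof}
The character formula shows that $\cH_k$ restricts to $\sigma^{\otimes k}\oplus L_1\oplus\dots\oplus L_k$. Put $C=\bigoplus_{i=1}^4\bigoplus_{j=1}^{p_i-1}L_j$. Since the $p_i$ are odd,
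\[
V\cong \R^4\oplus (C\oplus\sigma^3)\oplus L_1^3
\qquad\text{and}\qquad
W\cong (C\oplus\sigma^3)\oplus\Big(\sigma\oplus\bigoplus_{i=1}^4L_{p_i}\Big).
\]
We project away the trivial summand $\R^4$ and use the identity on $C\oplus\sigma^3$. On $L_1^3$ we use the isovariant map of Theorem~\ref{thm:O2} in the appendix.
\end{proof}

\subsection{The counterexample}
\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Every proper subgroup $H$ of $SO(3)$ is conjugate into $O(2)$, $S_4$ or $A_5$. Propositions~\ref{prop:Polyhedral} and~\ref{prop:Dihedral} therefore give an $H$-isovariant map $V\to W$ for every such $H$. The representation $V$ is $\cK$-unimodular by Proposition~\ref{prop:SO3Unimodular}, so Theorem~\ref{thm:Assembly} provides $E$ and the maps $V^m\to W^m\oplus E$. Neither side has a trivial summand, and the dimension of the source exceeds that of the target by $m-\dim E$.
\end{proof}

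An isovariant map stays isovariant when the action is pulled back along a surjection of groups.

\begin{corollary}
No compact Lie group that surjects onto $SO(3)$ is a Borsuk--Ulam group. This includes $SU(2)$, $U(2)$, $O(3)$ and $SO(4)$.
\end{corollary}

\subsection{Aside: the size of the failure}
Nagasaki's isovariant Borsuk--Ulam constant $c_G$ is the supremum of the numbers $c$ such that
\[
c\,(\dim V-\dim V^G)\leq\dim W-\dim W^G
\]
for all representations $V$ and $W$ admitting an isovariant map $V\to W$. Wasserman's conjecture says that $c_G=1$ for every non-trivial $G$.

\begin{corollary}
We have $4/5\leq c_{SO(3)}\leq 184/185$.
\end{corollary}
\begin{proof}
For the upper bound, let $m$ tend to infinity in Theorem~\ref{thm:Main}. The lower bound is not new; see \cite{NagWeak,NagEst}. It follows from Theorem~\ref{thm:Wasserman} for $O(2)$, since $\dim\cH_k^{O(2)}\leq\frac15\dim\cH_k$ for all $k\geq1$.
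\end{proof}

\section{Finite groups}\label{sec:Finite}
\subsection{Monotone pairs}
From here on $G$ is finite, and $\cK$ is the set of all its proper subgroups. For a prime $p$, let $O^p(G)$ be the smallest normal subgroup with quotient a $p$-group. It is generated by the elements of order prime to $p$. For a pair of representations $(V,W)$, write
\[
d(H)=\dim W^H-\dim V^H=\langle\ch_W-\ch_V,\pi_H\rangle.
\]
In this notation \eqref{eq:BU} reads $d(e)\geq d(G)$.

\begin{definition}
The pair $(V,W)$ is \defemph{monotone} if $d(K)\geq d(H)$ whenever $K$ is normal of prime index in a subgroup $H$ of $G$. It is \defemph{rational} if $\ch_W-\ch_V$ takes rational values.
\end{definition}

Both properties pass to subgroups. They are unaffected by cancelling a common summand or by removing a trivial summand from either side.

\begin{proposition}\label{prop:Necessary}
If there is an isovariant map $V\to W$, then $(V,W)$ is monotone.
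\end{proposition}
\begin{proof}
The map restricts to an $H/K$-isovariant map $V^K\to W^K$. Apply Theorem~\ref{thm:Wasserman} to the cyclic group $H/K$.
\end{proof}

For the converse we split $V$ into two parts. One part maps linearly, and Theorem~\ref{thm:Assembly} applies to the other.

\begin{lemma}\label{lem:Linear}
Let $(V,W)$ be monotone and rational. If $\theta$ is a non-trivial complex irreducible character of $G$ that factors through a $p$-group, then $\langle\ch_W-\ch_V,\theta\rangle\geq0$.
\end{lemma}
\begin{proof}
Irreducible characters of $p$-groups are monomial. So $\theta$ is induced from a linear character $\lambda$ of a subgroup $H$, and $\lambda$ has order $p^a$ for some $a$. A permutation character contains the trivial character, so $a\geq1$.

Let $K=\ker\lambda$ and $K'=\ker\lambda^p$. Then $K$ is normal of index $p$ in $K'$. The number $d(K)-d(K')$ is the sum of the multiplicities of the faithful linear characters of $H/K$ in the restriction of $\ch_W-\ch_V$ to $H$. These characters are the Galois conjugates of $\lambda$, so by rationality their multiplicities are equal. By monotonicity the common value is non-negative. Frobenius reciprocity finishes the proof.
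\end{proof}

The next lemma rests on the congruences used by Dress \cite{Dress} to study the Burnside ring.

\begin{lemma}\label{lem:FiniteUnimodular}
If $V^{O^p(G)}=0$ for every prime $p$, then $V$ is $\cK$-unimodular.
\end{lemma}
\begin{proof}
Let $V^H\neq0$, and fix a prime $p$. We must find a proper subgroup $K$ with $|(G/K)^H|$ prime to $p$. Put $L=O^p(H)$, and let $K/L$ be a Sylow $p$-subgroup of $N_G(L)/L$ containing $H/L$. Then $O^p(K)=L$. Since $H$ does not contain $O^p(G)$, the subgroup $K$ is proper. Also $N_G(K)\subset N_G(L)$, so $N_G(K)/K$ has order prime to $p$. The $p$-groups $H/L$ and $K/L$ both act on $(G/K)^L$, and hence
\[
|(G/K)^H|\equiv|(G/K)^L|\equiv|(G/K)^K|=|N_G(K)/K|\not\equiv0\pmod p.\qedhere
\]
\end{proof}

\subsection{An asymptotic converse}
\begin{theorem}\label{thm:Converse}
A rational pair $(V,W)$ is monotone if and only if, for every $\varepsilon>0$, there are an integer $m\geq 1$, a representation $E$ with $\dim E\leq\varepsilon m$, and an isovariant map $V^m\to W^m\oplus E$.
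\end{theorem}
\begin{proof}
If such maps exist, Proposition~\ref{prop:Necessary} gives $d(K)-d(H)\geq-\varepsilon$ for all $\varepsilon>0$ whenever $K$ is normal of prime index in $H$. So the pair is monotone.

For the converse we induct on $|G|$. There is nothing to prove for the trivial group. Write $V=V^G\oplus V_1\oplus V_2$, where $V_1$ is the sum of the non-trivial irreducible subrepresentations on which some $O^p(G)$ acts trivially. By Lemma~\ref{lem:Linear}, we can write $W\cong V_1\oplus W_2$. We will project away $V^G$ and use the identity on $V_1$, so it is enough to treat the monotone rational pair $(V_2,W_2)$. By Lemma~\ref{lem:FiniteUnimodular}, $V_2$ is $\cK$-unimodular.

Put $c=\sum_{H\in\cK}[G:H]$. By induction, each proper subgroup $H$ admits an $H$-isovariant map
\[
V_2^{m_0}\to W_2^{m_0}\oplus E_H,\qquad \dim E_H\leq\frac{\varepsilon m_0}{2c},
\]
where $E_H$ is a representation of $H$. Taking products of these maps lets us use the same $m_0$ for all $H$. Let $E_0$ be the sum of the representations of $G$ induced from the $E_H$. Then $\dim E_0\leq\varepsilon m_0/2$, and the restriction of $E_0$ to $H$ contains $E_H$.

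Theorem~\ref{thm:Assembly} now applies to $V_2^{m_0}$ and $W_2^{m_0}\oplus E_0$. It gives $G$-isovariant maps
\[
V_2^{km_0}\to W_2^{km_0}\oplus E_0^k\oplus E_1
\]
for all $k\geq 1$, with $E_1$ independent of $k$. For large $k$ we have $\dim(E_0^k\oplus E_1)\leq\varepsilon km_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Finite}]
Suppose that $\pi_e-\pi_G$ is a non-negative combination of the characters $\pi_K-\pi_H$. Pairing with $\ch_W-\ch_V$ shows that every monotone pair has $d(e)\geq d(G)$. By Proposition~\ref{prop:Necessary}, $G$ is a Borsuk--Ulam group.

Suppose that it is not such a combination. The inner product is rational and positive definite on the rational span of the permutation characters. By Farkas' lemma, this span contains an element $\eta$ with
\[
\langle\eta,\pi_K-\pi_H\rangle\geq0\ \text{ for all the given pairs }K\subset H,\qquad\langle\eta,\pi_e-\pi_G\rangle<0.
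\]
After clearing denominators, $\eta=\ch_W-\ch_V$ for permutation representations $V$ and $W$. This pair is rational and monotone, and $d(e)-d(G)\leq-1$. Theorem~\ref{thm:Converse} with $\varepsilon=1/2$ gives an isovariant map $V^m\to W^m\oplus E$ that violates \eqref{eq:BU}.
\end{proof}

\begin{remark}
The Aramata--Brauer lemma \cite{Brauer} writes $\pi_e-\pi_G$ as a non-negative rational combination of characters induced from non-trivial linear characters of subgroups. The character $\pi_K-\pi_H$ is induced from the sum of the non-trivial linear characters of $H/K$. So Theorem~\ref{thm:Finite} says that $G$ is a Borsuk--Ulam group exactly when linear characters of prime order suffice in that lemma.
\end{remark}

\appendix

\section{Trading weights for \texorpdfstring{$O(2)$}{O(2)}}
Let $p_1,\dots,p_4$ be pairwise coprime odd integers greater than one. The map \eqref{eq:power} commutes with complex conjugation, so it is $O(2)$-equivariant. However, it is not the map we need.

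\begin{proposition}
The map \eqref{eq:power} is not $O(2)$-isovariant.
\end{proposition}
\begin{proof}
Take $z=(t_1e^{2\pi i/p_1},t_2e^{2\pi i/p_2},0)$, where $t_1$ and $t_2$ are non-zero real numbers chosen so that $z_1+z_2$ is real. Then $\tau$ fixes the image of $z$ but does not fix $z$.
\end{proof}

One extra sign representation gives enough room for a different map. Write $\Gamma=O(2)$ and
\[
Y=\sigma\oplus L_{p_1}\oplus\dots\oplus L_{p_4},
\]
with coordinates $(s,y_1,\dots,y_4)$.

\begin{definition}
Let $Y_0\subset Y$ be the open set where at least two of the $y_i$ are non-zero. Let $R\subset Y_0$ be the set of points fixed by some reflection, and let $Y_1=Y_0-R$.
\end{definition}

The weights are pairwise coprime, so no non-trivial rotation fixes a point of $Y_0$. The stabilizer of a point of $R$ is therefore generated by a single reflection. A point outside $Y_0$ is fixed by a non-trivial rotation, so $Y_1=\Emb^\Gamma(\Gamma,Y)$ is the space of embedded free orbits.

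\begin{lemma}\label{lem:Meridian}
The set $R$ is a connected submanifold of codimension four, closed in $Y_0$. The space $Y_1$ is $2$-connected. The inclusion $S^3\to Y_1$ of a small normal sphere at any point of $R$ has $2$-connected homotopy fiber.
\end{lemma}
\begin{proof}
The space $Y$ has dimension nine, and $Y_0$ is the complement of four subspaces of dimension three. By general position, $Y_0$ is $4$-connected.

All reflections are conjugate, so $R$ consists of the points of one orbit type and is a submanifold by the slice theorem. It is closed in $Y_0$ because $Y_1$ is open. The fixed set $Y_0^\tau$ is the complement of the four coordinate axes in $\R^4$, and
\[
R\cong\T\times_{\{\pm1\}}Y_0^\tau.
\]
Thus $R$ is connected and has dimension five. By general position again, $Y_1$ is $2$-connected.

Since $H_3(Y_0)=0$, the boundary map $H_4(Y_0,Y_1)\to H_3(Y_1)$ is onto. The Thom isomorphism identifies its source with the zeroth homology of $R$, with coefficients twisted by the orientation of the normal bundle. As $R$ is connected, this group is generated by the class of any normal disk. By the Hurewicz theorem, any small normal sphere therefore generates $\pi_3(Y_1)$. The last claim follows from the long exact sequence of homotopy groups.
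\end{proof}

\begin{theorem}\label{thm:O2}
There is an $O(2)$-isovariant map
\[
L_1^3\to\sigma\oplus L_{p_1}\oplus\dots\oplus L_{p_4}.
\]
\end{theorem}
\begin{proof}
It is enough to define the map on the unit sphere $X\subset\C^3$. We first describe $X$ as a double mapping cylinder.

Let $P$ be the space of triples $(u,v,w)$, where $u\in\T$ and $(v,w)$ is an orthonormal pair in $\R^3$, modulo the relation $(u,v,w)\sim(-u,-v,-w)$. Let $\T$ act by multiplication on $u$, and let $\tau(u,v,w)=(\bar u,v,-w)$. This is a free action of $\Gamma$, and $P/\Gamma$ is a closed $3$-manifold. Consider the equivariant map
\[
q\colon P\times[0,\pi/4]\to X,\qquad q\big((u,v,w),\theta\big)=u(\cos\theta\cdot v+i\sin\theta\cdot w).
\]
Every $z\in X$ can be multiplied by a unit scalar so that $\sum_j z_j^2$ becomes real and non-negative. Its real and imaginary parts are then perpendicular, and the real part is at least as long as the imaginary part. So $q$ is onto, and by compactness it is a quotient map. The sum of the squares of the coordinates of $q\big((u,v,w),\theta\big)$ is $u^2\cos2\theta$. Hence a point of $X$ determines $\theta$, and it determines the point of $P$ when $0<\theta<\pi/4$.

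The two ends of the cylinder have images
\[
X_0=\{uv\mid u\in\T,\ v\in S(\R^3)\}\qquad\text{and}\qquad Q=\Big\{z\in X\ \Big|\ \sum_jz_j^2=0\Big\}.
\]
Each point of $X_0$ has stabilizer of order two, generated by a reflection. Every other point of $X$ has linearly independent real and imaginary parts, and hence trivial stabilizer. Taking real and imaginary parts identifies $Q$ with the space of orthonormal pairs in $\R^3$, so $Q/\Gamma\cong\R P^2$.

Next we define the map on the two ends. On $X_0$, put
\[
a(uv)=\big(0,u^{p_1}\ell_1(v),\dots,u^{p_4}\ell_4(v)\big).
\]
This is well defined because the $p_i$ are odd, and it is equivariant. At least two of the $\ell_i(v)$ are non-zero, so $a$ takes values in $R$. The bundle $Q\times_\Gamma Y_1\to Q/\Gamma$ has a $2$-dimensional base and a simply connected fiber. It therefore has a section, which gives an equivariant map $b\colon Q\to Y_1$. For $\xi\in P$, we abbreviate $a(q(\xi,0))$ to $a(\xi)$ and $b(q(\xi,\pi/4))$ to $b(\xi)$.

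It remains to join $a(\xi)$ to $b(\xi)$ by a path that leaves $R$ at once. Since $a(X_0)$ is compact, there is an $\varepsilon>0$ such that, at each point of $a(X_0)$, the normal disk to $R$ of radius $\varepsilon$ lies in a fixed tubular neighborhood of $R$ in $Y_0$ as part of a fiber. Such a disk meets $R$ only at its center. Let $\cE$ be the space of triples $(\xi,\nu,\gamma)$, where
\begin{enumerate}
\item $\xi$ is a point of $P$,
\item $\nu$ is a normal vector to $R$ at $a(\xi)$ of length $\varepsilon$, and
\item $\gamma$ is a path in $Y_1$ from $a(\xi)+\nu$ to $b(\xi)$.
\end{enumerate}
The projection $\cE\to P$ is equivariant. It is a fibration, being the composite of a pullback of the path fibration of $Y_1$ with a sphere bundle. Its fibers are homotopy fibers of inclusions of normal spheres into $Y_1$, so they are $2$-connected by Lemma~\ref{lem:Meridian}. Since $P\to P/\Gamma$ is a principal bundle, $\cE/\Gamma\to P/\Gamma$ is a Serre fibration with the same fibers. Its base has dimension three, so it has a section. This gives an equivariant section $\xi\mapsto(\xi,\nu_\xi,\gamma_\xi)$ of $\cE\to P$.

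Map $\{\xi\}\times[0,\pi/4]$ to $Y_0$ by following the straight segment from $a(\xi)$ to $a(\xi)+\nu_\xi$ and then the path $\gamma_\xi$. The resulting map on $P\times[0,\pi/4]$ is equivariant and agrees with $a$ and $b$ at the two ends. It therefore descends along $q$ to an equivariant map $X\to Y_0$. This map sends $X_0$ into $R$, where stabilizers have order two. It sends $X-X_0$ into $Y_1$, where stabilizers are trivial. Hence it is isovariant.
\end{proof}

\begin{remark}
The orbit space $X/\Gamma$ has dimension four and $R$ has codimension four, so general position alone would leave finitely many free orbits mapping into $R$. The freedom to choose the normal directions $\nu_\xi$ along $X_0$ is what removes them.
\end{remark}

\end{document}
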